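\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title[A converse of the density theorem]{A converse of the density theorem for Gabor systems up to deformation}
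\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be any non-zero window in the Feichtinger algebra $M^1(\R^d)$. We prove that every separated set of lower Beurling density greater than one generates a Gabor frame with window $g$ after an arbitrarily small Lipschitz deformation, which can be taken Hamiltonian. Sets of upper density less than one generate Riesz sequences in the same sense. Combined with the deformation theorem of Gr\"ochenig, Ortega-Cerd\`a and Romero, this shows that Gabor frames are open and dense among the sets of supercritical density, for every such window and in every dimension. The proof uses a random deformation of phase space and a new selection theorem for multi-window systems that holds all the way to the critical density.
\end{abstract}

\maketitle

\section{Introduction}

The basic problem of Gabor analysis is to decide which sets of time-frequency shifts of a given function span $L^2$ in a stable way. Beurling density supplies a necessary condition that is the same for all windows. Sharp sufficient conditions have been found only for special windows, and almost always for sets with some algebraic structure. In this paper we show that, up to arbitrarily small deformations of phase space, the necessary condition is always sufficient.

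For $z=(x,\xi)\in\R^{2d}$ write $\pi(z)g(t)=e^{2\pi i\xi\cdot t}g(t-x)$, and for $\Lambda\subseteq\R^{2d}$ let $\cG(g,\Lambda)=\{\pi(\lambda)g:\lambda\in\Lambda\}$. This system is a \emph{frame} if $\sum_\lambda|\ip{f}{\pi(\lambda)g}|^2\asymp\norm{f}_2^2$ on $L^2(\R^d)$, and a \emph{Riesz sequence} if $\norm{\sum_\lambda c_\lambda\pi(\lambda)g}_2\asymp\norm{c}_2$ on $\ell^2(\Lambda)$. Our windows belong to the Feichtinger algebra $M^1(\R^d)$, which consists of the $g\in L^2$ for which $\ip{g}{\pi(\cdot)g}$ is integrable. The Beurling densities of $\Lambda$ are
\[
D^-(\Lambda)=\liminf_{R\to\infty}\inf_{z}\frac{\#(\Lambda\cap B_R(z))}{|B_R|},\qquad
D^+(\Lambda)=\limsup_{R\to\infty}\sup_{z}\frac{\#(\Lambda\cap B_R(z))}{|B_R|}.
\]
Three groups of results form the background of this work.

(a) \emph{Stability and necessary conditions.} Gr\"ochenig, Ortega-Cerd\`a and Romero \cite[Theorem~1.1]{GOR} proved the following for $g\in M^1$. If $\cG(g,\Lambda)$ is a frame (a Riesz sequence), and $T_k$ are differentiable maps with $\sup|DT_k-I|\to0$, then $\cG(g,T_k\Lambda)$ is a frame (a Riesz sequence) for large $k$. Linear maps had been treated in \cite{FK,AFK}, and Hamiltonian flows are studied in \cite{dGGR}. As a consequence, frames satisfy $D^-(\Lambda)>1$ and Riesz sequences satisfy $D^+(\Lambda)<1$; see \cite{AFK} and \cite[Corollary~1.2]{GOR}.

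(b) \emph{Sufficient conditions and their limits.} For the Gaussian in dimension one, these inequalities characterize frames and Riesz sequences among separated sets \cite{Ly,Se,SW}. This situation is exceptional. Belov and Mironov \cite{BM} showed that every window in $M^1(\R)$ that is not of Gaussian type fails on some separated set with $D^->1$. For $d\geq2$, de Dios Pont, Liehr and Taylor \cite{dLT} found lattices of density greater than one on which all windows in $M^1$ fail. The recent descriptions of frame sets for totally positive functions \cite{dGLST} and for the first Hermite function \cite{FP} concern rectangular lattices in dimension one.

(c) \emph{Existence near the critical density.} Each non-zero window generates some frames and some Riesz sequences with density close to one; see Balan, Casazza and Landau \cite{BCL} and Bownik and van Velthoven \cite{BV1,BV2}. In these results the set comes out of the construction, and its local structure cannot be prescribed.

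In our main result both the window and the set are given. By a Hamiltonian diffeomorphism we mean a finite composition of time-one maps of smooth Hamiltonian flows on $\R^{2d}$.

\begin{theo}\label{th_main}
Let $g\in M^1(\R^d)$ be non-zero, let $\Lambda\subseteq\R^{2d}$ be separated, and let $\varepsilon>0$.
\begin{itemize}
\item[(a)] If $D^-(\Lambda)>1$, then $\cG(g,T\Lambda)$ is a frame for some Hamiltonian diffeomorphism $T$ with
\begin{equation}\label{eq_T}
\sup_z|DT(z)-I|\leq\varepsilon,\qquad \sup_z|T(z)-z|<\infty.
\end{equation}
\item[(b)] If $D^+(\Lambda)<1$, then $\cG(g,T\Lambda)$ is a Riesz sequence for some Hamiltonian diffeomorphism $T$ satisfying \eqref{eq_T}.
\end{itemize}
\end{theo}

Such a map changes each distance by a factor between $1-\varepsilon$ and $1+\varepsilon$, and it preserves both densities. The window may have compact support, and it needs no smoothness or decay beyond membership in $M^1$. Nonlinear deformations cannot be avoided: the statement is false for jitter errors, for linear maps, and for their combinations (Example~\ref{ex_needed}). A version for relatively separated sets is given in Theorem~\ref{th_general}. These are existence results, and we do not obtain useful estimates for the lower bounds.

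Together with \cite{GOR}, Theorem~\ref{th_main} describes the generic behavior of Gabor systems under deformation. Let $\cU$ be the set of $C^1$ maps of $\R^{2d}$ with $T(0)=0$ and $\sup|DT-I|<1$, equipped with the distance $\sup|DT-DT'|$.

\begin{coro}\label{coro_generic}
Let $g\in M^1(\R^d)$ be non-zero and let $\Lambda$ be separated.
\begin{itemize}
\item[(a)] The maps $T\in\cU$ for which $\cG(g,T\Lambda)$ is a frame form an open dense subset of $\{T:D^-(T\Lambda)>1\}$. Their closure in $\cU$ is $\{T:D^-(T\Lambda)\geq1\}$.
\item[(b)] The maps $T\in\cU$ for which $\cG(g,T\Lambda)$ is a Riesz sequence form an open dense subset of $\{T:D^+(T\Lambda)<1\}$. Their closure in $\cU$ is $\{T:D^+(T\Lambda)\leq1\}$.
\end{itemize}
In particular, the closures do not depend on $g$. They do not change if the property is required for countably many non-zero windows in $M^1$ at once.
\end{coro}

\begin{proof}
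The functions $T\mapsto D^\pm(T\Lambda)$ are continuous on $\cU$, by \eqref{eq_balls} below. Openness and the strict inequalities are the results of \cite{GOR} quoted above. Denseness follows from Theorem~\ref{th_main} applied to the separated set $T\Lambda$; a translation restores the normalization at $0$. A map of critical density is a limit of its multiples $(1\mp\varepsilon)T$. The last assertion follows from Baire's theorem.
\end{proof}

The proof of Theorem~\ref{th_main} has two parts. In the first we replace $g$ by linear combinations of its small time-frequency shifts. These span an infinite-dimensional space, so they contain many orthonormal functions, which together occupy a large region of phase space. After a random deformation of $\Lambda$, the resulting multi-window system has bounds close to $D^-(\Lambda)$ and $D^+(\Lambda)$.

In the second part we return to a single shift of $g$ at each point. This is done by the following selection theorem, which may be of independent interest.

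\begin{theo}\label{th_select}
Let $\Lambda\subseteq\R^{2d}$ be relatively separated and let $\cW\subseteq M^1(\R^d)$. Let $h_1,\dots,h_m$ be Schwartz functions in the $M^1$-closure of the span of $\cW$, with $\sum_i\norm{h_i}_2^2=1$.
\begin{itemize}
\item[(a)] Suppose that $\sum_{\lambda,i}|\ip{f}{\pi(\lambda)h_i}|^2\geq a\norm{f}_2^2$ for some $a>1$ and all $f\in L^2$. Then there are windows $g_\lambda$, taken from a finite subset of $\cW$, such that $\{\pi(\lambda)g_\lambda\}_{\lambda\in\Lambda}$ is a frame.
\item[(b)] Suppose that $\sum_{\lambda,i}|\ip{f}{\pi(\lambda)h_i}|^2\leq b\norm{f}_2^2$ for some $0<b<1$ and all $f\in L^2$. Then such a choice can be made so that $\{\pi(\lambda)g_\lambda\}_{\lambda\in\Lambda}$ is a Riesz sequence.
\end{itemize}
\end{theo}

One may view this as a stable form of Rado's theorem on independent transversals \cite{Rado}. Its proof relies on the interlacing families and barrier functions of Marcus, Spielman and Srivastava \cite{MSS}. Related selection theorems, such as those of Bownik \cite{Bo} and of Chen and Liu \cite{CL}, hold in any Hilbert space, but ask for a substantial margin in the traces. To reach the threshold $1$ we attach weights to the points by minimizing an expected determinant, an idea related to the scaling methods of \cite{Ba,GS}. The main point is that these weights stay bounded. We deduce this from the commutativity of translations, by a counting argument inspired by the vanishing of entropy for random walks on abelian groups \cite{KV}.

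Section~2 fixes the notation and recalls some tools. Section~3 constructs the random deformation. Section~4 contains the combinatorial lemma that bounds the weights. We prove Theorem~\ref{th_select} in Section~5 and Theorem~\ref{th_main} in Section~6. The appendix contains the arguments with stable polynomials.

\section{Preliminaries}

\subsection{General notation}
We put $n=2d$. The notation $\lesssim$ hides a constant factor. The operator $u\mapsto\ip{u}{f'}f$ is denoted by $f\otimes f'$, and $\norm{\cdot}_{HS}$ is the Hilbert--Schmidt norm. For $z\in\R^n$ we let $[z]\in\Z^n$ be its coordinatewise integer part.

\subsection{Sets of points}
A set $\Lambda$ is \emph{separated} if the infimum $\sep(\Lambda)$ of the distances between its points is positive. It is \emph{relatively separated} if $\rel(\Lambda)=\sup_z\#(\Lambda\cap B_1(z))$ is finite. A $C^1$ map $T$ with $\sup|DT-I|\leq\varepsilon<1$ is a diffeomorphism, and
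\begin{equation}\label{eq_balls}
B_{\rho/(1+\varepsilon)}(T^{-1}y)\subseteq T^{-1}B_\rho(y)\subseteq B_{\rho/(1-\varepsilon)}(T^{-1}y).
\end{equation}

\subsection{Time-frequency analysis}
Let $e_z=\pi(z)e_0$, where $e_0$ is the normalized Gaussian. Then $\int e_z\otimes e_z\,dz=I$. We set $Vf(z)=\ip{f}{e_z}$ and $\norm{f}_{M^1}=\norm{Vf}_1$. The amalgam space $W(L^\infty,L^1)$ consists of the functions whose suprema over the unit cubes are summable. The norm of $Vf$ in this space is $\lesssim\norm{f}_{M^1}$, and $z\mapsto\pi(z)f$ is continuous in $M^1$ \cite[Chapters~11 and~12]{Gr}.

We say that an operator $P$ has the \emph{envelope} $\Phi\in L^1(\R^n)$ if $|\ip{Pe_z}{e_w}|\leq\Phi(w-z)$. The next facts follow directly from the resolution of the identity and the amalgam estimate.
\begin{itemize}
\item[(E1)] We have $\norm{P}\leq\norm{\Phi}_1$. The convolution of envelopes of two operators is an envelope of their product.
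\item[(E2)] Let $f,f'\in M^1$ and let $\Lambda$ be relatively separated. The operators $\sum_{\mu\in Y}\pi(\mu)f\otimes\pi(\mu)f'$, $Y\subseteq\Lambda$, have a common envelope of norm $\lesssim\rel(\Lambda)\norm{f}_{M^1}\norm{f'}_{M^1}$.
\item[(E3)] If $f,f'\in M^1$, then $|\ip{P\pi(z)f}{\pi(w)f'}|\leq\Theta(w-z)$, where $\Theta=|Vf|*\Phi*|Vf'(-\,\cdot)|$ belongs to $W(L^\infty,L^1)$.
\end{itemize}

For $\nu\in L^\infty(\R^n)$ and a trace-class operator $P$ we use Werner's convolution \cite{We},
\[
\nu\star P=\int\nu(z)\,\pi(z)P\pi(z)^*\,dz .
\]
It preserves positivity, and $1\star P=(\tr P)I$. If $P$ has Weyl symbol $W\in L^1$, then $\nu\star P$ has Weyl symbol $\nu*W$. We have $\norm{W}_2=\norm{P}_{HS}$, and the symbol of $f\otimes f$ is the Wigner function of $f$. By the Calder\'on--Vaillancourt theorem, the norm of an operator is controlled by the suprema of finitely many derivatives of its symbol. See \cite{Fo} for the Weyl calculus.

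\subsection{Probabilistic tools}
Let $F$ be a function of finitely many independent variables, and suppose that changing the $k$-th variable changes $F$ by at most $c_k$. McDiarmid's inequality \cite{McD} states that $\mathbb{P}(|F-\E F|>t)\leq2\exp(-2t^2/\sum_k c_k^2)$.

Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $\Delta$ of the others. The Lov\'asz local lemma \cite[Chapter~5]{AS} states that, if $ep(\Delta+1)\leq1$, then with positive probability none of them occurs.

\section{Averaging by random deformations}

In this section $g\in M^1$ is non-zero and $\Lambda$ is relatively separated. Let $\cH_r$ be the $M^1$-closure of the span of $\{\pi(u)g:|u|<r\}$. We will prove the following.

\begin{prop}\label{prop_average}
Let $\varepsilon,r\in(0,1)$. There are a Hamiltonian diffeomorphism $T$ satisfying \eqref{eq_T} and Schwartz functions $h_1,\dots,h_m\in\cH_r$, with $\sum_i\norm{h_i}_2^2=1$, such that
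\[
(D^-(\Lambda)-\varepsilon)I\leq\sum_{\lambda\in\Lambda}\sum_{i=1}^m\pi(T\lambda)h_i\otimes\pi(T\lambda)h_i\leq(D^+(\Lambda)+\varepsilon)I .
\]
\end{prop}

\subsection{Large spaces of windows}
We first find $M$ orthonormal windows that are concentrated in a ball of radius polynomial in $M$.

\begin{lemma}\label{lemma_flat}
For every $M\geq1$ there is an $M$-dimensional space of Schwartz functions in $\cH_{r/2}$ with the following property. If $P_M$ is $1/M$ times the orthogonal projection onto this space, then its Weyl symbol $W_M$ is integrable and
\[
\norm{W_M}_2^2=\frac1M,\qquad \lim_{M\to\infty}\int_{|z|>M^5}|W_M(z)|\,dz=0 .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be supported in $B_{r/4}(0)$ and of Gevrey class $2$, that is, $|\partial^\alpha\chi|\leq C^{|\alpha|+1}\alpha!^2$. Taking $\chi$ from an approximate identity, we can arrange that $g_0=\int\chi(u)\pi(u)g\,du\in\cH_{r/4}$ is non-zero. By the commutation relations, $Vg_0(z)$ is the Fourier transform of
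\[
u\mapsto\chi(u)\ip{\pi(z)^*g}{\pi(u)^*e_0}
\]
at a point of modulus $|z|$. The map $u\mapsto\pi(u)^*e_0$ is real analytic with values in $L^2$. Hence these functions satisfy Gevrey estimates of order $2$ uniformly in $z$, and $|Vg_0(z)|\lesssim e^{-c|z|^{1/2}}$. In particular, $g_0$ is a Schwartz function.

Put $\zeta(t)=e^{2\pi i rt_1/(4M)}$ and consider the functions
\[
f(t)=p(\zeta(t))g_0(t),\qquad p(\zeta)=\sum_{k=0}^{M-1}c_k\zeta^k .
\]
They belong to $\cH_{r/2}$. Fix a cube of side $l\leq1$ on which $|g_0|$ is bounded below, and cut it into $M$ slabs of width $l/M$ in the direction $t_1$. A point of the first slab and its translates in the other slabs give $M$ values of $\zeta$ with mutual distances $\gtrsim M^{-2}$. Apply Lagrange's formula at these nodes and integrate over the first slab. This yields
\[
\sum_k|c_k|\leq(CM^2)^M\norm{f}_2\leq e^{C'M^2}\norm{f}_2 .
\]
Thus the space has dimension $M$, and its unit vectors satisfy $|Vf(z)|\lesssim e^{C'M^2-c|z|^{1/2}}$.

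The symbol of $e_w\otimes e_{w'}$ has modulus $2^de^{-2\pi|z-(w+w')/2|^2}$. Expanding $f=\int Vf(w)e_w\,dw$ and averaging over an orthonormal basis, we obtain $|W_M(z)|\lesssim e^{2C'M^2-c'|z|^{1/2}}$. This gives the tail estimate. Finally, $\norm{W_M}_2^2=\norm{P_M}_{HS}^2=1/M$.
\end{proof}

\subsection{A random Hamiltonian diffeomorphism}
Fix $\chi\in C_c^\infty(B_{n+3}(0))$ with $\chi=1$ on $B_{n+2}(0)$, and let $J$ be the standard symplectic matrix. For $L>0$ and $x_0,\xi\in\R^n$ consider
\begin{equation}\label{eq_ham}
H_{x_0,\xi}(x)=\chi\Big(\frac{x-x_0}{L}\Big)\,(J^{-1}\xi)\cdot(x-x_0).
\end{equation}
The vector field $J\nabla H_{x_0,\xi}$ equals $\xi$ on $B_{(n+2)L}(x_0)$. Its size is $\lesssim|\xi|$, and the size of its derivative is $\lesssim|\xi|/L$.

Let $\xi_k$, $k\in\Z^n$, be independent and uniformly distributed in the closed ball of radius $\rho=\vartheta L$ about $0$. Split $\Z^n$ into its residue classes modulo $2n+7$. Within one class the functions $H_{Lk,\xi_k}$ have disjoint supports, and we take the time-one map of their sum. Let $T$ be the composition of these $(2n+7)^n$ maps, in a fixed order.

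Given $\varepsilon'\in(0,1/2)$, we choose $\vartheta\in(0,1)$, independently of $L$, so small that $T$ and all its partial compositions $T'$ satisfy
\begin{equation}\label{eq_partial}
\sup|DT'-I|\leq\varepsilon',\qquad\sup|T'(x)-x|\leq L .
\end{equation}
Consider the random measure $\sigma=\sum_{\lambda\in\Lambda}\delta_{T\lambda}$. By \eqref{eq_partial} there is a constant $C_n$ such that $\sigma$, near a point $z$, depends only on the $\xi_k$ with $|Lk-z|\leq C_nL$.

\begin{lemma}\label{lemma_mean}
If $\varepsilon'$ is small enough and $L$ is then large enough, $\E\sigma$ has a density with values between $D^-(\Lambda)-\varepsilon/3$ and $D^+(\Lambda)+\varepsilon/3$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a Borel subset of $Lk+[0,L)^n$. Write $T=T_2\circ T_0\circ T_1$, where $T_0$ is the map of the class of $k$. If $y\in T_2^{-1}\Omega$, then $|y-Lk|\leq(\sqrt n+1)L$, and so $T_0^{-1}y=y-\xi_k$. Therefore $T\lambda\in\Omega$ exactly when $T_1\lambda+\xi_k\in T_2^{-1}\Omega$. The maps $T_1,T_2$ do not depend on $\xi_k$. Hence the expectation of $\sigma(\Omega)$ with respect to $\xi_k$ is
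\[
\int_{T_2^{-1}\Omega}\frac{\#(T_1\Lambda\cap B_\rho(y))}{|B_\rho|}\,dy .
\]
By \eqref{eq_balls}, the integrand lies in the stated range when $\varepsilon'$ is small and $\rho$ is large. Since $T_2$ preserves volume, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_average}}
Fix $\varepsilon'\leq\varepsilon$ and $L$ as in Lemma~\ref{lemma_mean}. Fix also $0\leq\phi\in C_c^\infty(B_{r/4}(0))$ with integral one. The constants below depend neither on $M$ nor on the $\xi_k$.

\Step{1}{Reduction to a scalar estimate.} The operator $P=(\phi*\phi)\star P_M$ is positive and has trace one. Put $\nu=(\sigma-\E\sigma)*\phi$. This function and its gradient are uniformly bounded, and
\begin{equation}\label{eq_split}
\sum_\lambda\pi(T\lambda)P\pi(T\lambda)^*=(\E\sigma)\star P+(\nu*\phi)\star P_M .
\end{equation}
By Lemma~\ref{lemma_mean}, the first term lies between $(D^-(\Lambda)-\varepsilon/3)I$ and $(D^+(\Lambda)+\varepsilon/3)I$. The second has symbol $(\nu*W_M)*\phi$, so its norm is $\lesssim\norm{\nu*W_M}_\infty$.

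\Step{2}{Concentration.} Given $t>0$, we claim that for large $M$ some realization satisfies $\norm{\nu*W_M}_\infty\leq3t$. Let $W'$ be $W_M$ restricted to $B_{M^5}(0)$, and let $F=\nu*W'$. By Lemma~\ref{lemma_flat}, $\norm{F-\nu*W_M}_\infty\leq t$ for large $M$. Moreover $|\nabla F|\lesssim\norm{W'}_1\lesssim M^{5n/2}$. So it suffices to have $|F|\leq t$ on the grid $M^{-3n}\Z^n$.

The variable $F(z)$ has mean zero. Changing $\xi_k$ changes it by at most
\[
c_k\lesssim\norm{W'(z-\cdot)}_{L^2(B_{C_nL+1}(Lk))}.
\]
These balls have bounded overlap, whence $\sum_kc_k^2\lesssim1/M$. McDiarmid's inequality gives $\mathbb{P}(|F(z)|>t)\leq2e^{-cM}$ with $c=c(t)>0$.

This event involves only the $\xi_k$ with $|Lk-z|\leq M^5+C_nL+1$. It therefore shares variables with at most polynomially many, in $M$, of the events at other grid points. For large $M$, the local lemma shows that any finite family of these events can be avoided. The events are open in the compact product space of the $\xi_k$, so all of them can be avoided together. This proves the claim. We fix $M$ and a realization for which the last term of \eqref{eq_split} has norm at most $\varepsilon/3$.

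\Step{3}{Finite rank.} The operator $P$ is an average of the operators $\pi(u)f\otimes\pi(u)f$, where $|u|<r/2$ and $f$ runs through an orthonormal basis of the range of $P_M$. Each $\pi(u)f$ is a Schwartz function in $\cH_r$. Replace the average by a sufficiently fine Riemann sum $\sum_ih_i\otimes h_i$ of trace one. By (E1), (E2) and the continuity of $u\mapsto\pi(u)f$ in $M^1$, the left side of \eqref{eq_split} changes by at most $\varepsilon/3$ in norm. \qed

\section{Expansion and bounded height}

Let $\Lambda\subseteq\R^n$ be relatively separated. Let $\theta:\Z^n\to(0,1)$ be even, with $\sum_k\theta(k)=1$, and put $\omega=-\log\theta$. Given $K>0$ and a finitely supported \emph{height function} $s:\Lambda\to[0,\infty)$, we define the neighborhood of a set $X\subseteq\Lambda$ by
\[
N(X)=\big\{\mu\in\Lambda:\ s(\mu)\geq s(\lambda)-K+\omega([\mu]-[\lambda])\text{ for some }\lambda\in X\big\}.
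\]
If $X\subseteq\{s>K\}$, then $N(X)$ is contained in the finite set $\{s>0\}$. The definition is designed so that
\begin{equation}\label{eq_outside}
\sum_{\mu\notin N(X)}e^{s(\mu)-s(\lambda)}\,\theta([\mu]-[\lambda])^2\lesssim\rel(\Lambda)\,e^{-K},\qquad\lambda\in X.
\end{equation}

\begin{lemma}\label{lemma_height}
For every $c>0$ there is $H=H(c,K,\theta,\rel(\Lambda))$ with the following property. If
\begin{equation}\label{eq_expansion}
\#N(X)\geq(1+c)\,\#X\qquad\text{for all }X\subseteq\{s>K\},
\end{equation}
then $s\leq H$.
\end{lemma}

\begin{proof}
Put $\gamma=\log(1+c)$.

\Step{1}{A Markov chain.} By \eqref{eq_expansion} and the max-flow min-cut theorem, there are numbers $p(\lambda,\mu)\geq0$, for $s(\lambda)>K$ and $\mu\in N(\{\lambda\})$, such that
\[
\sum_\mu p(\lambda,\mu)=1,\qquad\sum_\lambda p(\lambda,\mu)\leq e^{-\gamma}.
\]
In particular, all $k$-step transition probabilities of $p$ are at most $e^{-\gamma k}$.

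Suppose that $\max s>mK$, where $m$ is an integer to be chosen. Start the chain at a point $x_0$ where $s$ is maximal. One step lowers $s$ by at most $K$, so the chain $x_0,\dots,x_m$ is well defined. Write $\xi_i=[x_i]-[x_{i-1}]$. From $s(x_m)\leq s(x_0)$ and the definition of $N$ we get
\begin{equation}\label{eq_budget}
\sum_{i=1}^m\omega(\xi_i)\leq mK .
\end{equation}

\Step{2}{Finitely many directions do not suffice.} Let $D\subseteq\Z^n$ be finite. We claim that if $k$ is large, in terms of $D$, $\gamma$ and $\rel(\Lambda)$, then every block of $k$ consecutive steps satisfies
\begin{equation}\label{eq_block}
\sum_{i:\ \xi_i\notin D}\omega(\xi_i)\geq\gamma k/2
\end{equation}
with probability at least $1/2$.

We count the total displacements that are possible when \eqref{eq_block} fails. Since addition is commutative, the steps in $D$ have at most $(k+1)^{\#D}$ possible sums. The other steps form a sequence of length at most $k$ with $\prod\theta(\xi_i)>e^{-\gamma k/2}$. As $\sum\theta=1$, there are at most $e^{\gamma k/2}$ such sequences of each length. Conditioning on the starting point of the block, we find that \eqref{eq_block} fails with probability
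\[
\lesssim\rel(\Lambda)\,(k+1)^{\#D+1}e^{\gamma k/2}e^{-\gamma k}.
\]
This tends to zero, which proves the claim.

\Step{3}{Summation over scales.} Let $k_0=1$. Given $k_{j-1}$, choose a multiple $k_j$ of $2k_{j-1}$ to which Step~2 applies with the finite set $D=\{\omega\leq\gamma k_{j-1}\}$. Put
\[
\omega_j=\min\{\omega,\gamma k_j\}\,1_{\{\omega>\gamma k_{j-1}\}} .
\]
Since $k_j\geq2k_{j-1}$, we have $\sum_{j\geq1}\omega_j\leq3\omega$.

Fix an integer $j_0>12K/\gamma$ and take $m=k_{j_0}$. For $j\leq j_0$, divide the $m$ steps into blocks of length $k_j$. In a block where \eqref{eq_block} holds, the sum of the $\omega_j(\xi_i)$ is still at least $\gamma k_j/2$. Hence $\E\sum_{i\leq m}\omega_j(\xi_i)\geq\gamma m/4$. Summing over $j$ and using \eqref{eq_budget}, we obtain $j_0\gamma m/4\leq3mK$, a contradiction. So we may take $H=k_{j_0}K$.
\end{proof}

\section{Selection of windows}

\subsection{A finite-dimensional criterion}
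Let $v_1,\dots,v_k$ be independent random vectors in a finite-dimensional Hilbert space, each with finitely many values. Let $A_j=\E\,v_j\otimes v_j$. For $\delta>0$ put
\[
S_j=\delta A_j+v_j\otimes v_j,\qquad S=I+\sum_jS_j,\qquad
\ell_j=\frac{\E\big[\det S\cdot\tr(S^{-1}S_j)\big]}{\E\det S}.
\]
We call $\ell_j$ the \emph{load} of the index $j$. It measures the number of dimensions for which $S_j$ is responsible.

\begin{prop}\label{prop_finite}
Let $\alpha,\beta\in(0,1)$.
\begin{itemize}
\item[(a)] Let $\delta=(1-\alpha)^2/16$. If $\ell_j\leq\alpha$ for all $j$, then some realization satisfies
\[
I+2\sum_jv_j\otimes v_j\geq\delta\sum_jA_j .
\]
\item[(b)] Assume that $\rank A_j\leq q$ for all $j$, and let $\delta=\beta^2/(8(q+1))$. If $\ell_j\geq1+\beta$ for all $j$, then some realization satisfies $\norm{\sum_jc_jv_j}\geq\norm{c}_2$ for all $c$.
\end{itemize}
\end{prop}

The proof is independent of the rest of the paper and is given in the appendix.

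\subsection{Localized reconstruction from subsets}
We now work in the setting of Theorem~\ref{th_select}. For $Y\subseteq\Lambda$ put
\[
U_Y=\sum_{\mu\in Y}\sum_{i=1}^m\pi(\mu)h_i\otimes\pi(\mu)h_i ,
\]
so that $\tr U_Y=\#Y$. Given $\eta>0$, let $E_Y$ be the spectral subspace of $U_Y$ for the interval $[0,\eta)$. The next lemma reconstructs every function, modulo $E_Y$, from windows in the span of $\cW$ placed on $Y$.

\begin{lemma}\label{lemma_rec}
There are $h_1',\dots,h_m'$ in the span of finitely many windows $g_1,\dots,g_q\in\cW$, and a function $\theta$ as in Section~4, with the following property. For every $Y\subseteq\Lambda$ there is a Bessel family $\{\varphi_{\mu,i}:\mu\in Y,\ i\leq m\}$ such that the operator
\[
Q_Yf=\sum_{\mu\in Y}\sum_i\ip{f}{\varphi_{\mu,i}}\,\pi(\mu)h_i'
\]
satisfies $(I-Q_Y)L^2\subseteq E_Y$, and
\begin{equation}\label{eq_dual}
\norm{\varphi_{\mu,i}}_2\lesssim1,\qquad|\ip{\pi(\lambda)g_j}{\varphi_{\mu,i}}|\lesssim\theta([\mu]-[\lambda]),\quad\lambda\in\Lambda,\ j\leq q .
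\end{equation}
The constants do not depend on $Y$.
\end{lemma}

\begin{proof}
Choose a real $\psi\in C_c^\infty(\R)$ with $t\psi(t)=1$ for $\eta\leq t\leq\norm{U_\Lambda}$, and put $\Psi_Y=\psi(U_Y)$. The range of $I-U_Y\Psi_Y$ lies in $E_Y$.

We first show that the $\Psi_Y$ have a common envelope. Since the $h_i$ are Schwartz functions, (E1) and (E2) show that each iterated commutator of $U_Y$ with the position and momentum operators $X_1,\dots,X_n$ is bounded uniformly in $Y$. By Duhamel's formula, the same commutator of $e^{itU_Y}$ is bounded by a polynomial in $|t|$. Fourier inversion then gives uniform bounds for the commutators of $\Psi_Y$.

Normalize the $X_k$ so that $X_k\pi(z)=\pi(z)(X_k+z_k)$. Then $(w_k-z_k)\ip{\Psi_Ye_z}{e_w}$ equals $\ip{[X_k,\Psi_Y]e_z}{e_w}$ plus two matrix coefficients of $\pm\Psi_Y$ in which one copy of $e_0$ is replaced by $X_ke_0$. Iterating this identity gives the envelope $C(1+|w-z|)^{-n-1}$.

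Now define
\[
U_Y'=\sum_{\mu\in Y}\sum_i\pi(\mu)h_i'\otimes\pi(\mu)h_i,\qquad\Delta_Y=(U_Y-U_Y')\Psi_Y .
\]
By (E1) and (E2), we can choose $h_i'$ in the span of $\cW$ so close to $h_i$ in $M^1$ that the $\Delta_Y$ have a common envelope of norm at most $1/2$. The Neumann series shows that the operators $R_Y=\Psi_Y(I-\Delta_Y)^{-1}$ also have a common envelope.

Put $\varphi_{\mu,i}=R_Y^*\pi(\mu)h_i$. This is a Bessel family, $Q_Y=U_Y'R_Y$, and
\[
I-Q_Y=(I-U_Y\Psi_Y)(I-\Delta_Y)^{-1}
\]
has its range in $E_Y$. By (E3), the inner products in \eqref{eq_dual} are bounded by $\Theta(\mu-\lambda)$ for a single $\Theta\in W(L^\infty,L^1)$. We take for $\theta$ a normalized, even, positive and summable majorant of the suprema of $\Theta$ over the cubes $k+[-1,1]^n$.
\end{proof}

\subsection{Weights}\label{sec_weights}
The following setup is common to both parts of Theorem~\ref{th_select}. Let $v_\lambda$, $\lambda\in\Lambda$, be independent, with $v_\lambda$ uniformly distributed over $\pi(\lambda)g_1,\dots,\pi(\lambda)g_q$. Let $A_\lambda=\E\,v_\lambda\otimes v_\lambda$. Since the $h_i'$ lie in the span of the $g_j$,
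\begin{equation}\label{eq_dom}
\sum_i\pi(\lambda)h_i'\otimes\pi(\lambda)h_i'\lesssim A_\lambda .
\end{equation}
Given a finite set $F\subseteq\Lambda$, a positive invertible operator $C$, a number $\delta\in(0,1)$ and weights $w_\lambda>0$, put
\[
S_\lambda=w_\lambda(\delta A_\lambda+v_\lambda\otimes v_\lambda),\qquad S_X=\sum_{\lambda\in X}S_\lambda,\qquad S=C+S_F,\qquad G=S^{-1}.
\]
The operator $C^{-1/2}SC^{-1/2}$ is a finite-rank perturbation of the identity. Let $Z(w)\geq1$ be its expected determinant, and let
\[
\ell_\lambda=\frac{\partial\log Z}{\partial\log w_\lambda},\qquad\lambda\in F.
\]
Then $\ell_\lambda$ is the average of $\tr(GS_\lambda)$ over the realizations, weighted by this determinant. These are the loads of Proposition~\ref{prop_finite} for the vectors $w_\lambda^{1/2}C^{-1/2}v_\lambda$.

Whenever $S\geq\delta\sum_{\mu\in Y}w_\mu A_\mu$, the vectors $w_\mu^{1/2}G^{1/2}\pi(\mu)h_i'$, $\mu\in Y$, have Bessel bound $\lesssim1/\delta$, by \eqref{eq_dom}. In that case
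\begin{equation}\label{eq_GQ}
\norm{G^{1/2}Q_Yf}_2^2\lesssim\frac1\delta\sum_{\mu\in Y}\sum_i\frac{|\ip{f}{\varphi_{\mu,i}}|^2}{w_\mu}.
\end{equation}
In both parts of the theorem the upper bound is automatic, since only finitely many windows from $M^1$ are used. Below, the implicit constants do not depend on $F$, $C$, $w$, $X$, $K$ or the realization.

\subsection{Selection of frames}
\begin{proof}[Proof of Theorem~\ref{th_select}(a)]
Choose $\alpha\in(0,1)$ and $\eta>0$ with $\alpha(a-\eta)>1$. Apply Lemma~\ref{lemma_rec}, and take $\delta$ from Proposition~\ref{prop_finite}(a).

\Step{1}{Choice of the weights.} Let $F$ be finite and $\kappa>0$. Put $C=\kappa I+\sum_{\mu\notin F}A_\mu$ and $w=e^{-s}$, where $s\geq0$ vanishes off $F$. Since $Z\geq1$, the function
\[
\log Z(e^{-s})+\alpha\sum_{\lambda\in F}s(\lambda)
\]
attains its minimum on $[0,\infty)^F$. At a minimizer,
\begin{equation}\label{eq_kkt}
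\ell_\lambda\leq\alpha\quad\text{for all }\lambda\in F,\qquad\ell_\lambda=\alpha\quad\text{if }s(\lambda)>0 .
\end{equation}
Note that \eqref{eq_GQ} applies to every $Y\subseteq\Lambda$.

\Step{2}{Expansion.} Let $X\subseteq\{s>K\}$, $N=N(X)$ and $Y=\Lambda\setminus N$. For $f\in E_Y$ we have
\[
\ip{U_Nf}{f}=\ip{U_\Lambda f}{f}-\ip{U_Yf}{f}\geq(a-\eta)\norm{f}_2^2 .
\]
Since $\tr U_N=\#N$, it follows that $\dim E_Y\leq\#N/(a-\eta)$.

Fix a realization, and let $\Pi$ be the orthogonal projection onto $G^{1/2}E_Y$. By Lemma~\ref{lemma_rec}, $(I-\Pi)G^{1/2}=(I-\Pi)G^{1/2}Q_Y$. We split the trace of $G^{1/2}S_XG^{1/2}\leq I$ according to $\Pi$ and $I-\Pi$, and obtain
\[
\tr(GS_X)\leq\dim E_Y+2\sum_{\lambda\in X}w_\lambda\max_j\norm{G^{1/2}Q_Y\pi(\lambda)g_j}_2^2 .
\]
By \eqref{eq_GQ}, \eqref{eq_dual} and \eqref{eq_outside}, each term of the last sum is
\[
\lesssim\sum_{\mu\notin N}e^{s(\mu)-s(\lambda)}\theta([\mu]-[\lambda])^2\lesssim e^{-K}.
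\]
Averaging over the realizations and using \eqref{eq_kkt}, we conclude that
\[
\alpha\,\#X\leq\frac{\#N}{a-\eta}+C_1e^{-K}\#X .
\]
For a fixed large $K$ this is \eqref{eq_expansion} with some $c>0$. By Lemma~\ref{lemma_height}, $e^{-H}\leq w\leq1$, where $H$ does not depend on $F$ or $\kappa$.

\Step{3}{Selection and passage to the limit.} By \eqref{eq_kkt} and Proposition~\ref{prop_finite}(a), some realization satisfies
\[
\kappa I+\sum_{\mu\notin F}A_\mu+2\sum_{\lambda\in F}v_\lambda\otimes v_\lambda\geq\delta e^{-H}\sum_{\lambda\in F}A_\lambda .
\]
Let $F$ increase to $\Lambda$ and let $\kappa\to0$. Along a subsequence, each $v_\lambda$ is eventually constant. Since $v_\lambda\otimes v_\lambda\leq qA_\lambda$, dominated convergence for the quadratic forms gives
\[
2\sum_{\lambda\in\Lambda}v_\lambda\otimes v_\lambda\geq\delta e^{-H}\sum_{\lambda\in\Lambda}A_\lambda .
\]
Finally, $E_\Lambda=\{0\}$, so $Q_\Lambda=I$. Thus $\{\pi(\lambda)h_i'\}$ has a Bessel dual and is a frame. By \eqref{eq_dom}, $\sum_\lambda A_\lambda$ is bounded below, and so $\{v_\lambda\}$ is a frame.
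\end{proof}

\subsection{Selection of Riesz sequences}
\begin{proof}[Proof of Theorem~\ref{th_select}(b)]
Choose $\beta\in(0,1)$ and $\eta>0$ with $1-\eta m>b(1+\beta)$. Apply Lemma~\ref{lemma_rec}, and take $\delta$ from Proposition~\ref{prop_finite}(b). Let $F$ be finite, $C=I$ and $w=e^s$, where $s\geq0$ vanishes off $F$.

\Step{1}{Expansion.} We show that there is $H$, independent of $F$, such that $s\leq H$ whenever
\begin{equation}\label{eq_kkt2}
\ell_\lambda\leq1+\beta\qquad\text{for all }\lambda\text{ with }s(\lambda)>0 .
\end{equation}
Let $X\subseteq\{s>K\}$, $N=N(X)$ and $E=E_X^\perp$. The operator $U_X$ has norm at most $b$, rank at most $m\,\#X$ and trace $\#X$. Hence $E$ is finite-dimensional and
\[
\dim E\geq\frac{1-\eta m}{b}\,\#X .
\]
By Lemma~\ref{lemma_rec}, $Q_X^*$ is the identity on $E$.

Fix a realization and put $S'=S-S_N=I+S_{F\setminus N}$. Let $\Pi$ be the orthogonal projection onto $S^{1/2}E$. Then $G^{1/2}\Pi=Q_X^*G^{1/2}\Pi$, and so
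\begin{align*}
\tr(GS_N)&\geq\tr(\Pi G^{1/2}S_NG^{1/2}\Pi)=\dim E-\norm{S'^{1/2}G^{1/2}\Pi}_{HS}^2\\
&\geq\dim E-\norm{G^{1/2}Q_XS'^{1/2}}_{HS}^2 .
\end{align*}
By \eqref{eq_GQ} with $Y=X$, and then by \eqref{eq_dual} and \eqref{eq_outside}, the last squared norm is
\[
\lesssim\sum_{\lambda\in X}\sum_i\frac{\ip{S'\varphi_{\lambda,i}}{\varphi_{\lambda,i}}}{w_\lambda}
\lesssim\sum_{\lambda\in X}e^{-s(\lambda)}\Big(1+\sum_{\mu\notin N}e^{s(\mu)}\theta([\mu]-[\lambda])^2\Big)\lesssim e^{-K}\#X .
\]
Since $N\subseteq\{s>0\}$, averaging over the realizations and using \eqref{eq_kkt2} gives
\[
(1+\beta)\,\#N\geq\Big(\frac{1-\eta m}{b}-C_1e^{-K}\Big)\#X .
\]
For a fixed large $K$ this is \eqref{eq_expansion}, and Lemma~\ref{lemma_height} provides $H$.

\Step{2}{Choice of the weights.} Minimize
\[
\log Z(e^s)-(1+\beta)\sum_{\lambda\in F}s(\lambda)
\]
over $[0,H+1]^F$. A minimizer satisfies \eqref{eq_kkt2}, so $s\leq H$ by Step~1. The upper constraints are therefore inactive, and $\ell_\lambda\geq1+\beta$ for every $\lambda\in F$.

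\Step{3}{Selection and passage to the limit.} By Proposition~\ref{prop_finite}(b), some realization satisfies
\[
\Big\|\sum_{\lambda\in F}c_\lambda v_\lambda\Big\|_2^2\geq\sum_{\lambda\in F}\frac{|c_\lambda|^2}{w_\lambda}\geq e^{-H}\norm{c}_2^2 .
\]
Let $F$ increase to $\Lambda$ and pass to a subsequence along which each $v_\lambda$ is eventually constant. The limiting family satisfies the same lower bound.
\end{proof}

\section{Deformation into frames and Riesz sequences}

We first treat relatively separated sets. These may contain arbitrarily close pairs of points, so the points have to be allowed to move individually.

\begin{theo}\label{th_general}
Let $g\in M^1(\R^d)$ be non-zero, let $\Lambda$ be relatively separated, and let $\varepsilon,r\in(0,1)$. Assume that $D^-(\Lambda)>1$ (respectively, $D^+(\Lambda)<1$). Then there are a Hamiltonian diffeomorphism $T$ satisfying \eqref{eq_T} and vectors $u_\lambda$ with $|u_\lambda|<r$ such that
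\[
\{\pi(T\lambda+u_\lambda)g\}_{\lambda\in\Lambda}
\]
is a frame (respectively, a Riesz sequence).
\end{theo}

\begin{proof}
Decrease $\varepsilon$ so that $D^-(\Lambda)-\varepsilon>1$, respectively $D^+(\Lambda)+\varepsilon<1$. Take $T$ and the $h_i$ from Proposition~\ref{prop_average}. Theorem~\ref{th_select} applies to the set $T\Lambda$ with $\cW=\{\pi(u)g:|u|<r\}$. It selects vectors $\pi(T\lambda)\pi(u_\lambda)g$, and these agree with $\pi(T\lambda+u_\lambda)g$ up to unimodular factors.
\end{proof}

The map $\tau(\lambda)=T\lambda-T(0)+u_\lambda$ satisfies
\[
|\tau(\lambda)-\tau(\lambda')-(\lambda-\lambda')|\leq\varepsilon|\lambda-\lambda'|+2r .
\]
Letting $\varepsilon,r\to0$, we obtain a Lipschitz deformation of $\Lambda$ in the sense of \cite[Definition~6.1]{GOR} all of whose members generate frames, respectively Riesz sequences.

\begin{proof}[Proof of Theorem~\ref{th_main}]
We may assume that $\varepsilon<1$. Put $L=\sep(\Lambda)/(4n+12)$, or $L=1$ if $\Lambda$ has at most one point. Choose $r<\min\{L,1\}$ so small that, for $|\xi|<r$, the Jacobian of the time-one map of \eqref{eq_ham} is within $\varepsilon/3$ of $I$. Apply Theorem~\ref{th_general} with $\varepsilon/3$ and $r$.

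The points $T\lambda$ have mutual distances at least $\sep(\Lambda)/2$, so the functions $H_{T\lambda,u_\lambda}$ have disjoint supports. The time-one map $T'$ of their sum has bounded displacement and sends $T\lambda$ to $T\lambda+u_\lambda$. The composition $T'\circ T$ has the required properties.
\end{proof}

The following example shows that the classical kinds of perturbation are not enough.

\begin{example}\label{ex_needed}
Let $d=1$ and $0\neq g\in C_c^\infty(0,1)$. The lattice $\Gamma=3\Z\times\frac16\Z$ has density $2$. If its points are moved by at most $1/2$, all functions of the resulting Gabor system vanish on $(3/2,5/2)$. So no small jitter turns $\cG(g,\Gamma)$ into a frame.

Next let $(M_k)$ be a dense sequence in the set of matrices with $|M-I|\leq1/10$. The lattices $M_k^{-1}\Gamma$ have density at least $1.62$. Choose points $z_k$ that tend to infinity very fast. Replace $\Gamma$ inside $B_k(z_k)$ by $z_k+M_k^{-1}\Gamma$, and delete the points within distance one of the circles $\partial B_k(z_k)$. This gives a separated set $\Lambda$ with $D^-(\Lambda)>1$.

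Suppose that $|M-I|\leq1/10$ and that $\Lambda'$ is obtained by moving the points of $M\Lambda$ by at most $1/2$. Along a subsequence with $M_k\to M$, the translates $\Lambda'-Mz_k$ have a weak limit contained in $\Gamma+\overline{B_{1/2}(0)}$. The Gabor system over this limit is incomplete. For a frame, every weak limit of translates gives a complete system \cite[Theorem~5.1]{GOR}. Hence $\cG(g,\Lambda')$ is not a frame.
\end{example}

\section{Appendix}

Here we prove Proposition~\ref{prop_finite}. The method is a variation of the multivariate barrier argument of \cite{MSS}.

\subsection{Stable polynomials}
A real polynomial is \emph{real stable} if it has no zero with all coordinates in the open upper half-plane. We use the following standard facts; see \cite[Sections~3--5]{MSS}.

(S1) If $D$ is Hermitian and $A_j\geq0$, then $\det(D+\sum y_jA_j)$ is real stable or zero. Giving a real value to one variable, or identifying variables, turns a real stable polynomial into one that is real stable or zero. For independent $v_j$ with $A_j=\E\,v_j\otimes v_j$,
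\[
\E\det\Big(D+\sum_jy_jA_j+\sum_jz_j\,v_j\otimes v_j\Big)=\prod_j(1+z_j\partial_{y_j})\det\Big(D+\sum_jy_jA_j\Big).
\]

(S2) A real point $\zeta$ is \emph{above the roots} of a real stable polynomial $p$ if $p(\zeta')>0$ whenever $\zeta'\geq\zeta$ coordinatewise. At such points, every $\partial_u\log p$ is non-negative and non-increasing in each variable.

(S3) Let $f_{v_1,\dots,v_k}$ be monic real polynomials of one degree, where each $v_j$ ranges over a finite set. Suppose that $\E f$ is real-rooted for every product distribution. Then, for each product distribution, some realization has largest root at most the largest root of $\E f$.

\smallskip
If $p$ is real stable, then $\operatorname{Im}(\partial_up/p)\leq0$ when all variables are in the upper half-plane. Consequently $(1+z\partial_y)p$ is real stable with $z$ as a new variable, and $(t+\partial_y)p$ is real stable with $-t$ as a new variable. In view of (S1), fact (S3) applies to $\det(xI+D+\sum v_j\otimes v_j)$. It also applies to $\det(xI+\Gamma)$, where $\Gamma$ is the Gram matrix of the $v_j$, because this differs from the case $D=0$ by a power of $x$.

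We need one more consequence. Fix a real point where $p\neq0$, and increase one variable $y$ by $\eta$. Then $p$ is multiplied by $\prod_{l\geq1}(1+a_l\eta)$, with real $a_l$. For any variable $u$, including $u=y$, the function $R(\eta)=\partial_up/p$ is rational, real on $\R$, and has $\operatorname{Im}R\leq0$ in the upper half-plane. Hence
\begin{equation}\label{eq_pick}
R(\eta)=c-\omega_0\eta+\sum_{l\geq1}\frac{\omega_la_l}{1+a_l\eta},\qquad\omega_l\geq0\quad(l\geq0).
\end{equation}
Moreover, direct differentiation gives
\begin{equation}\label{eq_barrier}
\partial_u\log\big((t+\partial_y)p\big)=R+\frac{R'}{t+\partial_yp/p}.
\end{equation}

\subsection{Proof of Proposition~\ref{prop_finite}(a)}
The polynomial
\[
P(x,y,z)=\E\det\Big(xI+\sum_jy_jA_j+\sum_jz_j\,v_j\otimes v_j\Big)
\]
is real stable. Let $\zeta_j$ be the point with $x=1$, with $(y_i,z_i)=(-\delta,2)$ for $i\leq j$, and with $(y_i,z_i)=(\delta,1)$ for $i>j$. We prove by induction that
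\begin{equation}\label{eq_induction}
\zeta_j\text{ is above the roots of }P,\qquad\partial_{z_i}\log P(\zeta_j)\leq\alpha\quad\text{for }i>j .
\end{equation}
This holds for $j=0$, since $\partial_{z_i}\log P(\zeta_0)\leq\ell_i$.

Assume \eqref{eq_induction} for $j-1$. Let $p=P|_{z_j=0}$, so that $P=(1+z_j\partial_{y_j})p$. Put $B=\alpha/(1-\alpha)$, and note that $2\delta=1/(8(1+B)^2)$. By (S2), at all points $\zeta\geq\zeta_{j-1}$ with $z_j=1$ we have
\[
p=P\,(1-\partial_{z_j}\log P)>0,\qquad\partial_{y_j}p/p\leq B .
\]
So the roots of $p$ in the variable $y_j$ lie at least $1/B$ below each such point. As $2\delta<1/B$, the point $\zeta_j$ is above the roots of $p$. Since $\partial_{y_j}p\geq0$ above the roots of $p$, the point $\zeta_j$ is also above the roots of $P$.

Let $r_l>0$ be the distances from $\zeta_{j-1}$ to the roots of $p$ in the variable $y_j$. Then $\sum_l1/r_l\leq B$. Apply \eqref{eq_pick} with $u=z_i$, $i>j$. Here $\omega_0=0$, because $R\geq0$ on $[0,\infty)$ by (S2). At $y_j=\delta-\eta$ and $z_j=1/t$, formula \eqref{eq_barrier} becomes
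\begin{equation}\label{eq_harmonic}
\partial_{z_i}\log P=c+\sum_l\omega_l\Big(r_l-\eta+\frac1{t+\sigma_l(\eta)}\Big)^{-1},\qquad\sigma_l(\eta)=\sum_{l'\neq l}\frac1{r_{l'}-\eta}.
\end{equation}
We compare $(\eta,t)=(0,1)$ with $(\eta,t)=(2\delta,1/2)$. We have $\sigma_l(0)\leq B$ and
\[
\sigma_l(2\delta)\leq\frac{\sigma_l(0)}{1-2\delta B}\leq\sigma_l(0)+\frac14 .
\]
Therefore
\[
\frac1{1/2+\sigma_l(2\delta)}-\frac1{1+\sigma_l(0)}\geq\frac1{4(1+B)^2}\geq2\delta .
\]
So no term of \eqref{eq_harmonic} is larger at $\zeta_j$ than at $\zeta_{j-1}$. This completes the induction.

For $j=k$, we find that all roots of $\E\det(xI-\delta\sum A_j+2\sum v_j\otimes v_j)$ are smaller than $1$. By (S3), the same holds for some realization, which is the assertion. \qed

\subsection{Proof of Proposition~\ref{prop_finite}(b)}
Replace $v_j$ by $\delta^{1/2}v_j$, and $A_j$ accordingly. In the new notation $S_j=A_j+\delta^{-1}v_j\otimes v_j$, and we must find a realization whose Gram matrix is at least $\delta I$.

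For $y\geq0$, put $A(y)=I+\sum y_jA_j$ and let $\Gamma_y$ be the Gram matrix of the vectors $A(y)^{-1/2}v_j$. By (S1),
\[
P(y,t):=\prod_j(t_j+\partial_{y_j})\det A(y)=\det A(y)\cdot\E\det(\diag t+\Gamma_y).
\]
This polynomial is real stable in $(y,-t)$. Write $L_j=\partial_{y_j}\log P$ and $\mathbf 1=(1,\dots,1)$. We follow the path
\[
y=(1-\tau)\mathbf 1,\qquad t=\delta(1-2\tau)\mathbf 1,\qquad0\leq\tau\leq1 .
\]
At each time, $x\mapsto P(y,t+x\mathbf 1)$ is real-rooted of degree $k$, and its roots $x_1,\dots,x_k$ depend continuously on $\tau$. Consider the open condition
\begin{equation}\label{eq_open}
x_j<0\quad\text{and}\quad L_j>\beta/2\qquad\text{for all }j .
\end{equation}
It holds at $\tau=0$. Indeed, the rank-one part of $S_j$ contributes at most $1$ to the load, so $L_j\geq\ell_j-1\geq\beta$. We show that on every initial interval where \eqref{eq_open} holds, we have in fact
\begin{equation}\label{eq_closed}
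x_j\leq-\beta/(2k)\quad\text{and}\quad L_j\geq\beta\qquad\text{for all }j .
\end{equation}
By continuity, \eqref{eq_closed} then holds on all of $[0,1]$.

\Step{1}{Positivity.} Fix a time at which \eqref{eq_open} holds and an index $j$. Put $p=\partial_{t_j}P$, so that $P=(t_j+\partial_{y_j})p$. The polynomial $P(y,\cdot)$ is real stable in $-t$, and hence in $t$. Thus $x\mapsto(p/P)(y,t+x\mathbf 1)$ has non-positive imaginary part in the upper half-plane. It behaves like $1/x$ at infinity, so it is a convex combination of the functions $1/(x-x_l)$. At $x=0$ we conclude that $p\neq0$ and that $D_j:=P/p>0$.

\Step{2}{The functions $L_i$ do not decrease.} The polynomial $p$ is real stable in the variables $y_i$ and $-t_i$, and has degree at most $q$ in $y_j$. Let $a_1,\dots,a_q$ be as in \eqref{eq_pick}, padded with zeros if necessary, and put $a_0=0$. With $D=D_j$ we have
\[
D=t_j+\sum_la_l,\qquad L_j=\sum_l\Big(a_l-\frac{a_l^2}{D}\Big).
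\]
Since $D>0$, we have $a-a^2/D\leq\min\{a,D-a\}$ for every real $a$. Thus, for each $0\leq l\leq q$,
\[
\beta/2<L_j\leq(D-a_l)+\sum_{l'\neq l}a_{l'} .
\]
The right side has $q+1$ terms, and the Cauchy--Schwarz inequality gives
\[
\Theta_l:=(D-a_l)^2+\sum_{l'\neq l}a_{l'}^2\geq\frac{\beta^2}{4(q+1)}=2\delta .
\]
Now let $i$ be any index, possibly $i=j$. Use \eqref{eq_pick} and \eqref{eq_barrier} with $u=y_i$, so that $L_i=R+R'/D$. At $\eta=0$ we have
\[
R'=-\omega_0-\sum_{l\geq1}\omega_la_l^2,\qquad R''=2\sum_{l\geq1}\omega_la_l^3,\qquad\partial_{y_j}D=-\sum_la_l^2,\qquad\partial_{t_j}D=1 .
\]
Therefore
\[
(-\partial_{y_j}-2\delta\,\partial_{t_j})L_i=\frac1{D^2}\Big(\omega_0(\Theta_0-2\delta)+\sum_{l\geq1}\omega_la_l^2(\Theta_l-2\delta)\Big)\geq0 .
\]
Summing over $j$ gives $dL_i/d\tau\geq0$. Hence $L_i\geq\beta$ on the interval under consideration.

\Step{3}{The roots stay away from zero.} The formulas in Step~2 give $D_j\geq t_j+L_j\geq\beta-\delta\geq\beta/2$. Consequently
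\[
\sum_l\frac1{|x_l|}=\sum_j\partial_{t_j}\log P=\sum_j\frac1{D_j}\leq\frac{2k}{\beta}.
\]
This proves \eqref{eq_closed}.

At $\tau=1$ we obtain that all roots of $\E\det((x-\delta)I+\Gamma_0)$ are negative. By (S3), some realization satisfies $\Gamma_0\geq\delta I$. \qed

\end{document}
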